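# Compact and Schatten class embeddings of model spaces for arbitrary inner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov's criteria for compactness and Schatten class membership of the embedding $K^p_\Theta\subset L^p(\mu)$ are exact for one-component inner functions. We treat arbitrary inner functions. A density condition on a sublevel set of $\Theta$ decides boundedness and compactness for every $p\in(1,\infty)$, with at most one exceptional value. Its integrability threshold is sharp. We also characterize geometrically, for all $1<p<\infty$ and $0<r<\infty$, the embeddings whose approximation numbers lie in $\ell^r$. For $p=2$ this describes all Schatten class embeddings of all model spaces.

## 1. Introduction

Fix $1<p<\infty$, $q=p/(p-1)$ and $0<\varepsilon<1$. Let $\Theta$ be a nonconstant inner function, and put
$$K^p_\Theta=H^p\cap\Theta\overline{zH^p},\qquad \Omega=\{z\in\mathbb D:|\Theta(z)|<\varepsilon\}.$$
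Let $\mu$ be a finite positive Borel measure on $\overline{\mathbb D}$. The embedding $J:K^p_\Theta\to L^p(\mu)$ is *bounded* if every $f\in K^p_\Theta$ has radial limits $\mu$-a.e. on $\mathbb T$ and $\|f\|_{L^p(\mu)}\le C\|f\|_p$. Its approximation numbers are
$$a_n(J)=\inf\{\|J-F\|:\operatorname{rank}F<n\},$$
with $a_n(J)=\infty$ if $J$ is not bounded. For $p=2$, $J$ belongs to the Schatten class $\mathcal S_r$ exactly when $(a_n(J))\in\ell^r$.

Write $z=(1-y)e^{2\pi ix}$. Arcs are half-open intervals of $\mathbb R/\mathbb Z$, so $|\mathbb T|=1$. Put
$$S(I)=\{x\in I,\ 0\le y\le|I|\},\qquad R(I)=\{x\in I,\ |I|/2<y\le |I|\}.$$

### Previous results

The function $\Theta$ is *one-component* if $\Omega$ is connected for some $\varepsilon$.

* Volberg and Treil [VT] proved that $J$ is bounded if $\mu(S(I))/|I|$ is bounded over the boxes meeting $\Omega$. Aleksandrov [A] showed that this condition is necessary precisely for one-component $\Theta$. For other $\Theta$ the class of embedding measures depends on $p$.
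* Baranov [B, Theorem 1.1] proved that $J$ is compact if $\mu(S(I))/|I|\to0$ as $|I|\to0$ over those boxes. The converse for one-component $\Theta$ is due to Cima and Matheson (see [B]). Theorem 3.1 of [B] gives a further sufficient condition involving norms of reproducing kernels.
* For $p=2$, Lacey, Sawyer, Shen, Uriarte-Tuero and Wick [LSSUW] characterized boundedness and compactness for all $\Theta$. Their criterion involves testing conditions for a two-weight singular integral.
* For $p=2$ and one-component $\Theta$, membership in $\mathcal S_r$ is characterized in [B, Theorem 1.4] for $r\ge1$. Aleman, Lyubarskii, Malinnikova and Perfekt [ALMP] give a criterion for all $r>0$ in the same case.

For general $\Theta$, I know of no earlier characterization of $\mathcal S_r$ apart from the elementary case $r=2$.

### Compactness

Call an arc $P$ *marked* if $R(P)\cap\Omega\neq\emptyset$. Consider an arc $I$ and all arcs obtained from it by repeated bisection. Let $\theta(I)$ be the fraction of $I$ covered by the marked ones. Then $\theta(I)>0$ exactly when $S(I)$ meets $\Omega$. Define
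$$M(t)=\sup\{\mu(S(I))/|I|:\ \theta(I)\ge t\},\qquad 0<t\le1,$$
with $\sup\emptyset=0$. Consider the condition
$$\text{for each }t>0,\quad \mu(S(I))/|I|\to0\ \text{ as }|I|\to0\text{ with }\theta(I)\ge t.\tag{V}$$

**Theorem A.**

(a) *If $J$ is bounded, then $M(t)=O(t^{1-p})$. If $J$ is compact, then (V) holds.*

(b) *Suppose that*
$$\int_0^1\big(t^{p-2}M(t)+M(t)^{q-1}\big)\,dt<\infty.\tag{1}$$
*Then $J$ is bounded, and it is compact if and only if (V) holds.*

(c) *Let $\phi:(0,1]\to[1,\infty)$ be nonincreasing, and suppose that (1) fails with $\phi$ in place of $M$. Then there are a Blaschke product $\Theta$ and a measure $\mu$ satisfying $M\le C\phi$ and (V) for which $J$ is not bounded.*

The hypotheses of [VT] and [B, Theorem 1.1] force $M$ to be bounded. Condition (1) allows $M(t)=t^{1-p}\log^{-\beta}(e/t)$ for every $\beta>\max(1,p-1)$, within a logarithm of the necessary bound. Parts (a) and (b) immediately give the following.

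**Corollary.** *For arbitrary $\Theta$ and $\mu$, put*
$$p_*=1+\limsup_{t\to0}\frac{\log^+M(t)}{\log(1/t)}\in[1,\infty].$$
*If $1<p<p_*$, then $J$ is not bounded. If $p>p_*$, then $J$ is bounded, and it is compact if and only if (V) holds.*

### Degree of compactness

Let $\mathcal D^0$ be the grid of dyadic arcs and $\mathcal D^1=\mathcal D^0+1/3$. A *tree* $\mathcal E$ is a subset of one grid with two properties:

* it has a member $I_{\mathcal E}$, its *top*, which contains all its members;
* it includes every grid arc lying between a member and the top.

Its *region* $E$ consists of those $z\in S(I_{\mathcal E})$ for which every grid arc $P\subseteq I_{\mathcal E}$ with $z\in S(P)$ belongs to $\mathcal E$. Thus $E\cap\mathbb D=\bigcup_{P\in\mathcal E}R(P)$. Trees in the same grid are *disjoint* if they have no common member, and then their regions are disjoint.

Let $\ell_{\mathcal E}(P)$ be the length of the union of the marked members of $\mathcal E$ contained in $P$. Define
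$$A(\mathcal E)=\sup_{Q\in\mathcal E}\ |Q|\Bigg(\sum_{P\in\mathcal E,\,P\supseteq Q}\frac{\mu(E\cap S(P))}{|P|^p}\Bigg)^{1/p}\Bigg(\sum_{P\in\mathcal E,\,P\supseteq Q}\frac{\ell_{\mathcal E}(P)}{|P|^q}\Bigg)^{1/q},$$
$$\alpha_n=\sup\Big\{\min_{j\le n}A(\mathcal E_j):\ \mathcal E_1,\dots,\mathcal E_n\text{ are disjoint trees in the same grid}\Big\}.$$
For a single marked arc, $A(\{Q\})=(\mu(R(Q))/|Q|)^{1/p}$. For $p=2$ these are the terms in Baranov's necessary condition [B, Theorem 1.3].

**Theorem B.**

(a) *If $J$ is bounded, then for every $s>0$,*
$$\alpha_n\lesssim\Big(\frac1n\sum_{k\le n}a_k(J)^s\Big)^{1/s}.$$

(b) *If $\sum_k\alpha_k/k<\infty$, then $J$ is compact, and for every $\gamma>0$,*
$$a_n(J)\lesssim\sum_{k\ge1}\min\{1,(k/n)^\gamma\}\frac{\alpha_k}{k}.$$

(c) *For every $0<r<\infty$,*
$$\sum_n a_n(J)^r\asymp\sum_n\alpha_n^r.$$
*In particular, for $p=2$ and any inner function, $J\in\mathcal S_r$ if and only if $(\alpha_n)\in\ell^r$. Also, for $\beta>0$, $a_n(J)=O(n^{-\beta})$ if and only if $\alpha_n=O(n^{-\beta})$.*

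The constants in the three displayed estimates depend only on $p$, $\varepsilon$ and, respectively, $s$, $\gamma$, $r$.

Theorem B has no exceptional exponent. We do not obtain a complete criterion for compactness alone at $p=p_*$.

## 2. Reduction to Cauchy integrals

Put
$$K(z,w)=\frac1{1-\bar wz},\qquad \rho(z,w)=|1-\bar wz|,\qquad C_\tau g(z)=\int K(z,w)g(w)\,d\tau(w).$$
On $\overline{\mathbb D}$, the function $\rho$ satisfies the triangle inequality. It dominates each of $|z-w|$, $y_z$, $y_w$, and it is comparable to $y_z+y_w+\operatorname{dist}(x_z,x_w)$. For $a,w\in\mathbb D$ and $\varphi_a(z)=(z-a)/(1-\bar az)$,
$$K(z,w)=\frac{1-|a|^2}{(1-\bar az)(1-a\bar w)}H_a(z,w),\qquad H_a(z,w)=\frac1{1-\overline{\varphi_a(w)}\varphi_a(z)}.\tag{2}$$
Note that $\operatorname{Re}H_a\ge1/2$.

Endpoints of arcs of length $2^{-n}$, $n\ge1$, from different grids are at least $2^{-n}/3$ apart. Hence every arc $I$ lies in an arc of $\mathcal D^0\cup\mathcal D^1$ of length at most $6|I|$.

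The use of level curves to represent model spaces goes back to Cohn [C]; see also [ALMP]. We use a smooth version.

**Lemma 1.** (i) *There are a measure $\sigma$ carried by $\Omega$, with Carleson constant $\lesssim1$, and a linear map $L:K^p_\Theta\to L^p(\sigma)$, with $\|L\|\lesssim1$, such that $f=C_\sigma Lf$ in $\mathbb D$.*

(ii) *Let $J$ be bounded, and let $\tau$ be finitely supported in $\Omega$ with Carleson constant $\lesssim1$. Then, as operators from $L^p(\tau)$ to $L^p(\mu)$,*
$$C_\tau=\sum_{k\ge0}\Theta^kJB_k,\qquad B_kg=\int\overline{\Theta(w)}^{\,k}g(w)k_w\,d\tau(w),\tag{3}$$
*where $k_w=(1-\overline{\Theta(w)}\Theta)K(\cdot,w)$. Moreover $\|B_k\|_{L^p(\tau)\to K^p_\Theta}\lesssim\varepsilon^k$.*

*Proof.* (i) Garnett's approximation theorem [G, Theorem VIII.6.1], transferred to the disc, gives $\Psi\in C^\infty(\mathbb D)$ such that $|\Psi-\Theta|<\varepsilon/4$ and $|\nabla\Psi|\,dA$ has Carleson constant at most $C(\varepsilon)$.

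Compose $\Psi$ with a smooth cutoff equal to $0$ on $\{|\zeta|\le\varepsilon/2\}$ and to $1$ on $\{|\zeta|\ge3\varepsilon/4\}$. The resulting function $\chi$ vanishes near $\{|\Theta|\le\varepsilon/4\}$ and equals $1$ near $\mathbb D\setminus\Omega$. Put $\sigma=|\nabla\chi|\,dA$.

For $f\in K^p_\Theta$, let $\tilde f=\Theta\bar\zeta\bar f\in H^p$. The smooth bounded function $\chi/\Theta$ has radial limits $\bar\Theta$ a.e. Stokes' formula on $|w|<r$, followed by $r\to1$, gives
$$\overline{f(z)}=\frac1{2\pi i}\int_{\mathbb T}\frac{\bar\Theta\tilde f\,d\zeta}{1-\zeta\bar z}=\frac1\pi\int_{\mathbb D}\frac{\tilde f(w)\,\bar\partial\chi(w)}{\Theta(w)(1-w\bar z)}\,dA(w).$$
Take $Lf=\overline{\tilde f\,\bar\partial\chi/(\pi\Theta|\nabla\chi|)}$. This is linear in $f$, and $|Lf|\lesssim|\tilde f|$. Carleson's embedding theorem bounds $L$.

(ii) The function $\Theta$ has radial limits $\mu$-a.e., because $(\Theta-\Theta(0))/z\in K^p_\Theta$. Formula (3) is then a geometric series. For $h\in L^q(\mathbb T)$,
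$$\langle B_kg,h\rangle=\int\bar\Theta^kg\,\overline{P_\Theta h}\,d\tau,$$
where $P_\Theta=P_+-\Theta P_+\bar\Theta$ and $P_+$ is the Riesz projection. The theorems of M. Riesz and Carleson give the norm bound. ∎

From now on $\sigma$ denotes the measure in (i). Covering by the boxes of maximal marked arcs gives
$$\sigma(S(I))\le C_0\theta(I)|I|,\qquad \sigma(E\cap S(P))\le C_0\ell_{\mathcal E}(P)\quad(P\in\mathcal E).\tag{4}$$

## 3. Proof of Theorem A(a) and (b)

### Necessity

Let $\theta(I)>0$. Choose finitely many disjoint marked arcs $P\subseteq I$ of total length $b\ge\theta(I)|I|/2$, and points $w_P\in R(P)\cap\Omega$. The measure $\tau=\sum|P|\delta_{w_P}$ has Carleson constant $\lesssim1$.

Take $a\in R(I)$ and put
$$g_I(w)=b^{-1/p}\,\frac{1-a\bar w}{1-|a|^2}.$$
Then $\|g_I\|_{L^p(\tau)}\lesssim1$. By (2), $\operatorname{Re}[(1-\bar az)C_\tau g_I(z)]\ge b^{1/q}/2$. Since $|1-\bar az|\lesssim|I|$ on $S(I)$, formula (3) yields
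$$\Big(\theta(I)^{p-1}\frac{\mu(S(I))}{|I|}\Big)^{1/p}\lesssim\sum_k\|JB_kg_I\|\lesssim\|J\|.$$
This proves the bound on $M$.

As $|I|\to0$, we have $\int|g_I|\,d\tau\lesssim|I|^{1/q}\to0$. So for fixed $k$ the bounded family $B_kg_I$ tends to zero pointwise in $\mathbb D$, and hence weakly. If $J$ is compact, the sum tends to zero by dominated convergence. This proves (V).

### Sparse domination

The next lemma adapts the stopping argument of Lacey and Lerner (see [L]).

**Lemma 2.** *Let $\nu$ be a complex measure compactly supported in $\mathbb D$, and let $C\nu=\int K(\cdot,w)\,d\nu(w)$. There are finite families $\mathcal Q_i\subset\mathcal D^i$ such that*
$$\sum_{Q\in\mathcal Q_i,\,Q\subseteq P}|Q|\le36|P|\qquad(P\in\mathcal D^i)\tag{5}$$
*and, for $z\in\overline{\mathbb D}$,*
$$\sup_{0\le r\le1}|C\nu(rz)|\lesssim\sum_{i=0,1}\sum_{Q\in\mathcal Q_i}\frac{|\nu|(S(Q))}{|Q|}1_{S(Q)}(z).$$

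*Proof.* For $Q\in\mathcal D^0$, let $3Q$ be the concentric arc of length $\min(1,3|Q|)$. Put $\nu_Q=\nu|_{S(3Q)}$ and $b_Q=\|\nu_Q\|/|Q|$. If $b_Q>0$, select the maximal dyadic arcs $P\subseteq Q$ for which
$$b_P>\kappa b_Q\quad\text{or}\quad\sup_{R(P)}|C\nu_Q|>\kappa b_Q.$$

Their total length is $O(|Q|/\kappa)$. For the first condition this follows from the usual covering lemma. For the second, $C\nu_Q$ is the Cauchy integral of the balayage of $\nu_Q$ to $\mathbb T$. Its nontangential maximal function therefore has weak $L^1$ norm $\lesssim\|\nu_Q\|$. Fix $\kappa$ so large that the total length is at most $|Q|/2$.

On $S(Q)$ outside the selected boxes, $|C\nu_Q|\le\kappa b_Q$. At boundary points this follows by continuity.

Let $P$ be selected and $z\in S(P)$. Let $P_k$ be the $k$th ancestor of $P$, with $P_0=P$, and take $z'\in R(P_1)$. Maximality gives $|C\nu_Q(z')|+|C\nu_P(z')|\lesssim b_Q$. For $P_{k+1}\subseteq Q$, the set $S(3P_{k+1})\setminus S(3P_k)$ has $|\nu|$-mass $\lesssim2^k|P|b_Q$. For $w$ in this set,
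$$|K(z,w)-K(z',w)|\lesssim4^{-k}/|P|.$$
Summing over $k$ gives $|C\nu_Q(z)-C\nu_P(z)|\lesssim b_Q$. Hence
$$|C\nu_Q|1_{S(Q)}\le Cb_Q1_{S(Q)}+\sum_P|C\nu_P|1_{S(P)}.$$

Iterate, starting from $Q=\mathbb T$. The process ends because $\nu$ has compact support in $\mathbb D$. We get $|C\nu|\lesssim\sum b_Q1_{S(Q)}$, where the arcs $Q$ contain pairwise disjoint sets of length at least $|Q|/2$.

Enclose each $3Q$ in an arc of one of the two grids, of length at most $18|Q|$. Each enclosing arc arises boundedly many times, and (5) holds. Finally, $rz\in S(Q)$ implies $z\in S(Q)$, which gives the supremum over $r$. ∎

### Sufficiency

Let $\tau\le\sigma$, and write $s_Q=\tau(S(Q))/|Q|$ and $m_Q=\mu(S(Q))/|Q|$. Put
$$M_\tau(t)=\sup\{m_Q:s_Q>t\},$$
$$\Gamma(\tau)=\Big(\int_0^\infty t^{p-2}M_\tau(t)\,dt\Big)^{1/p}+\Big(\int_0^\infty M_\tau(t)^{q-1}dt\Big)^{1/q}.$$
By (4), $M_\tau(t)\le M(t/C_0)$ for $t<C_0$, and $M_\tau(t)=0$ otherwise. So (1) implies $\Gamma(\tau)<\infty$. We claim that
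$$\Big\|\sup_{r<1}|C_\tau g(r\,\cdot)|\Big\|_{L^p(\mu)}\lesssim\Gamma(\tau)\|g\|_{L^p(\tau)}.\tag{6}$$

By Lemma 2 and Fatou's lemma, it suffices to bound
$$g\mapsto\sum_{Q\in\mathcal Q}|Q|^{-1}1_{S(Q)}\int_{S(Q)}g\,d\tau$$
for a finite family $\mathcal Q$ satisfying (5). The boxes are dyadic squares in the coordinates $(x,y)$. The two-weight theorem for positive dyadic operators [LSU] bounds the norm by $C_p(T_1+T_2)$. Here $T_1,T_2$ are the least constants such that, for all grid arcs $P$,
$$\int\Big(\sum_{Q\in\mathcal Q,\,Q\subseteq P}s_Q1_{S(Q)}\Big)^pd\mu\le T_1^p\,\tau(S(P)),$$
$$\int\Big(\sum_{Q\in\mathcal Q,\,Q\subseteq P}m_Q1_{S(Q)}\Big)^qd\tau\le T_2^q\,\mu(S(P)).$$

We group arcs by density, as in [RS]. Fix $P$. Let $N_k=\sum1_{S(Q)}$, summed over the $Q\in\mathcal Q$ inside $P$ with $2^k<s_Q\le2^{k+1}$. The maximal such arcs have total length at most $2^{-k}\tau(S(P))$. By (5), the total length of successive generations decays exponentially. Since $m_Q\le M_\tau(2^k)$ for all these arcs,
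$$\mu\{N_k\ge n\}\lesssim e^{-cn}M_\tau(2^k)2^{-k}\tau(S(P)).$$

At a given point put $B=\sup_k2^kN_k^2$. The $N_k$ are integers, so
$$\sum_k2^kN_k\le\sum_{2^k\le B}(2^kB)^{1/2}\lesssim B.$$
Thus $(\sum_k2^kN_k)^p\lesssim\sum_k2^{kp}N_k^{2p}$. Integration gives
$$T_1^p\lesssim\sum_{k\in\mathbb Z}2^{k(p-1)}M_\tau(2^k).$$
Interchanging the measures and the exponents gives
$$\begin{aligned}T_2^q&\lesssim\sum_{j\in\mathbb Z}2^{j(q-1)}\sup\{s_Q:m_Q>2^j\}\\&\le\sum_j2^{j(q-1)}\sum_{k:\,M_\tau(2^k)>2^j}2^{k+1}\lesssim\sum_k2^kM_\tau(2^k)^{q-1}.\end{aligned}$$
Since $M_\tau$ is nonincreasing, this proves (6).

Functions $g$ compactly supported in $\mathbb D$ are dense in $L^p(\sigma)$, and for them $C_\sigma g$ is continuous on $\overline{\mathbb D}$. Hence (6) gives radial limits $\mu$-a.e. for every $C_\sigma g$. By Lemma 1, $J=C_\sigma L$ is bounded.

Assume (V), and let $\tau_N=\sigma|_{\{|w|>1-1/N\}}$. If $\tau_N(S(Q))>t|Q|$, then $\theta(Q)\ge t/C_0$ and $|Q|\le\|\tau_N\|/t$. So $M_{\tau_N}(t)\to0$ for every $t>0$. Dominated convergence gives $\Gamma(\tau_N)\to0$.

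The remaining part of $C_\sigma$ has a continuous kernel on a compact set, and so is compact. Therefore $J$ is compact. The converse was proved in (a). ∎

## 4. Proof of Theorem A(c)

Let $\Theta$ be the Blaschke product with zeros
$$w_n=(1-y_n)\exp(2\pi i2^{-n}),\qquad 0<y_n\le2^{-n},\quad n\ge2.$$
We first locate the marked arcs. Put
$$e_n(z)=1-|\varphi_{w_n}(z)|^2\asymp\frac{y_n(1-|z|)}{\rho(z,w_n)^2}.$$
For all but boundedly many $n$, we have $\rho(z,w_n)\gtrsim\max(|1-z|,2^{-n})$. Since $1-|z|\le|1-z|$ and $e_n\le1$, it follows that $\sum_ne_n(z)^{1/2}\lesssim1$.

For $z\in\Omega$,
$$1-\varepsilon^2\le\sum_ne_n(z)\lesssim\sup_ne_n(z)^{1/2}.$$
So $\rho(z,w_n)\lesssim y_n$ for some $n$. Consequently, every marked arc lies in one of the arcs $V_n$ with centre $2^{-n}$ and length $b_n=C_1y_n$, where $C_1$ depends only on $\varepsilon$.

We shall take $y_n$ so small that $V_n\subset U_n$, the concentric arc of length $2^{-n}/10$. To obtain $M\lesssim\phi$, it suffices to prove $\mu(S(I))\lesssim|I|\phi(\theta(I))$ whenever $\theta(I)>0$.

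**Case 1: $\int_0^1t^{p-2}\phi(t)\,dt=\infty$.** Choose $N_n$ so that
$$\sum_{k=1}^{N_n}2^{-k(p-1)}\phi(2^{-k})\ge n^2.$$
Let $\mu_n$ have mass $n^{-1}2^kb_n\phi(2^{-k})$ at the boundary point $x=2^{-n}+2^{k+1}b_n$, for $1\le k\le N_n$. Take $y_n$ so small that $\mu_n$ is supported in $U_n$ and $\|\mu_n\|\le4^{-n}$. Put $\mu=\sum\mu_n$.

If $I$ meets two of the $U_n$, then $\mu(S(I))\lesssim|I|^2$. Suppose instead that $I$ meets only $U_n$ and that $\theta(I)\mu(S(I))>0$. Let $k$ be the largest index of an atom in $I$. Since $I$ meets $V_n$, we have $|I|\ge2^kb_n$ and $\theta(I)\le2^{-k}$. Thus
$$\mu(S(I))\le\frac2n|I|\phi(\theta(I)).$$
Here $n\to\infty$ as $|I|\to0$, because $|I|\ge b_n$. This proves $M\lesssim\phi$ and (V).

The functions $f_n=y_n^{1/q}K(\cdot,w_n)\in K^p_\Theta$ have $\|f_n\|_p\asymp1$. However,
$$\int|f_n|^pd\mu\gtrsim\frac1n\sum_{k=1}^{N_n}2^{-k(p-1)}\phi(2^{-k})\ge n.$$

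**Case 2: $\int_0^1\phi(t)^{q-1}dt=\infty$.** Let $t_n$ be the length of $\{\phi\ge2^n\}$. Then $t_n>0$, $t_n\downarrow0$ and $\sum t_n2^{n(q-1)}=\infty$. Take $y_n=ct_n2^{-n}$ with $c$ small, and let $\mu$ be the unit mass at $z=1$.

If $1\in S(I)$ and $2^{-k-1}<|I|\le2^{-k}$, then
$$\theta(I)\le2^{k+1}\sum_{n\ge k}b_n\le t_k/2.$$
This gives (V). It also gives $\phi(\theta(I))\ge2^k\ge1/(2|I|)$ whenever $\theta(I)>0$.

The measure $\tau=\sum y_n\delta_{w_n}$ is Carleson. For finitely supported $g$, we have $C_\tau g\in K^p_\Theta$ and, by duality, $\|C_\tau g\|_p\lesssim\|g\|_{L^p(\tau)}$. But $g\mapsto C_\tau g(1)$ is unbounded, since $\sum y_n|1-w_n|^{-q}=\infty$. ∎

The construction of Case 2 also makes sense for $\phi(t)=t^{-(p-1)/2}$. It then gives a measure satisfying (1) and (V) with $M$ unbounded. So Theorem A(b) strictly extends the sufficient condition of [B, Theorem 1.1].

## 5. Proof of Theorem B(b)

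We use piecewise polynomial approximation on adapted partitions. This is in the spirit of Birman and Solomyak, and of the treatment of Hardy operators on trees in [EHL].

### Step 1. Reduction to one grid

Let $d_i(z,w)$ be the least length of an arc $P\in\mathcal D^i$ with $z,w\in S(P)$. We claim that $K=K_0+K_1$, where the derivatives of order $h\ge0$ in the coordinates $(x_z,y_z,x_w,y_w)$ satisfy
$$|\nabla^hK_i|\le C_h\,d_i^{-1-h}.\tag{7}$$

Choose $\psi\in C_c^\infty(1/2,2)$ with $\sum_{n\in\mathbb Z}\psi(2^nt)=1$ for $t>0$. For $n\ge1$, choose smooth functions on the plane with $\eta_{n,0}+\eta_{n,1}=1$ and $|\nabla^h\eta_{n,i}|\le C_h2^{nh}$. Require $\eta_{n,i}$ to vanish within Euclidean distance $2^{-n}/4$ of the endpoints of the arcs of length $2^{-n}$ in $\mathcal D^i$. The separation of the grids makes this possible. For $n\le0$, take $\eta_{n,0}=1$ and $\eta_{n,1}=0$. Set
$$K_i(z,w)=K(z,w)\sum_n\psi(2^{n+5}\rho(z,w))\,\eta_{n,i}(z).$$

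On the support of the $n$th term, $2^{-n-6}\le\rho\le2^{-n-4}$. Suppose that $n\ge1$ and that $z,w$ lie in different boxes of size $2^{-n}$ of $\mathcal D^i$. Then $z$ is within $3\rho<2^{-n}/4$ of an endpoint, so $\eta_{n,i}$ vanishes near $z$. Hence $d_i\le2^6\rho$ on the support of each term, and (7) follows.

Fix one grid $\mathcal D=\mathcal D^i$ and write $d=d_i$. Fix $N$, and call arcs longer than $2^{-N}$ *shallow*. Let $T:L^p(\sigma)\to L^p(\mu)$ have kernel $K_i(z,w)1_{\{y_w>2^{-N}\}}$. All estimates below are uniform in $N$.

### Step 2. Nested partitions

We use the following standard fact. *If a family of trees with shallow tops has at most $k$ pairwise disjoint members, then some set of at most $k$ shallow arcs meets every tree in the family.*

To prove it, choose a tree whose top is shortest. Every tree of the family that meets this one contains its top. Record the top, discard all trees containing it, and repeat. The chosen trees are disjoint, so there are at most $k$ steps.

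For each $l\ge0$ we thus get a set $X_l$ of at most $2^l-1$ shallow arcs. It meets every tree with shallow top and $A(\mathcal E)>\alpha_{2^l}$. Define
$$\omega_l(\mathcal E)=\sum_{k\ge l}4^{l-k}\#(X_k\cap\mathcal E).$$
Then $\omega_0(\mathcal D)\le2/3$, $\omega_l(\mathcal D)\le2^{l+1}$ and $\omega_{l+1}\le4\omega_l$.

By a *component* of a set of grid arcs we mean a maximal tree contained in it. We construct sets of shallow arcs $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$ such that every component $\mathcal E$ of $\mathcal D\setminus Y_l$ has $\omega_l(\mathcal E)<1$.

Given such a component, apply the fact above to its subtrees $\mathcal F$ with $\omega_{l+1}(\mathcal F)\ge1$. It produces at most $\omega_{l+1}(\mathcal E)<4$ arcs of $\mathcal E$. Add these arcs, for all components, to form $Y_{l+1}$. Thus $Y_{l+1}\setminus Y_l$ has at most three arcs in each component, and at most $2^{l+2}$ arcs in all.

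Every component of $\mathcal D\setminus Y_l$ avoids $X_l$. So either $A(\mathcal E)\le\alpha_{2^l}$, or its top is not shallow and $1_ET1_E=0$. Put
$$D_l=\sum_{\mathcal E}1_ET1_E,$$
summed over these components. Then $D_0=T$.

The sets $Y_l$ eventually stabilize, and $\alpha_{2^l}\to0$. Each final component with shallow top therefore has $A(\mathcal E)=0$. By (4), this forces $\mu(E)\sigma(E)=0$. Hence $D_l=0$ for large $l$, and
$$T=\sum_{l\ge0}(D_l-D_{l+1}).$$

### Step 3. Removing one arc

Let $\mathcal E$ be a component of $\mathcal D\setminus Y_l$, and let $\mathcal F\subseteq\mathcal E$ be a tree with region $F$. Removing an arc $Q\in\mathcal F$, with halves $Q',Q''$, splits $F$ into
$$F_0=F\setminus S(Q),\quad F_1=R(Q),\quad F_2=F\cap S(Q'),\quad F_3=F\cap S(Q'').$$
The block $1_FT1_F$ loses the thirteen terms $1_{F_a}T1_{F_b}$ with $a\ne b$ or $a=b=1$.

Let $d_Q(z)$ be the least length of a grid arc $P\supseteq Q$ with $z\in S(P)$. On each of the thirteen products $F_a\times F_b$,
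$$\frac1{d(z,w)}=\frac{|Q|}{d_Q(z)d_Q(w)}.$$
The right side is a rank one kernel. By (4), its norm on $E\times E$ is
$$|Q|\Big(\int_Ed_Q^{-p}\,d\mu\Big)^{1/p}\Big(\int_Ed_Q^{-q}\,d\sigma\Big)^{1/q}\lesssim A(\mathcal E).\tag{8}$$

In each term, one variable lies in one of the coordinate rectangles $R(Q)$, $S(Q')$, $S(Q'')$. The value of $d$ is at least $|Q|$, and it stays constant as that variable ranges over the whole rectangle.

Divide the rectangle into $m^2$ congruent pieces. On each piece, replace $K_i$ by its Taylor polynomial of degree less than $h$ in that variable. The resulting operator has rank at most $h^2m^2$. By (7), the error in the kernel is at most $C_hm^{-h}/d$. By (8), the error in norm is at most $C_hm^{-h}A(\mathcal E)$.

### Step 4. Summation

The operator $D_l-D_{l+1}$ is block diagonal, and each block results from at most three removals. Therefore
$$\|D_l-D_{l+1}\|\lesssim\alpha_{2^l}.$$
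For every $m\ge1$, it also lies within $C_hm^{-h}\alpha_{2^l}$ of an operator of rank at most $C_h2^lm^2$.

Take $h\ge4\gamma$ and an integer $j\ge0$. For $l\le j$, use this approximation with $m=\lceil2^{(j-l)/4}\rceil$. For $l>j$, use the norm bound. The total rank is at most $C_\gamma2^j$, and the total error is
$$\lesssim\sum_l\min\{1,2^{\gamma(l-j)}\}\,\alpha_{2^l}.$$
Shifting $j$ by a constant, and using the norm bound for small $j$, gives
$$a_{2^j}(T)\lesssim\sum_l\min\{1,2^{\gamma(l-j)}\}\,\alpha_{2^l}.\tag{9}$$

The norm bound used only $|K_i|\lesssim1/d_i$. So it also holds for the positive kernels $1/d_i$, and monotone convergence removes the truncation. Since $1/\rho\lesssim1/d_0+1/d_1$, the kernel $1/\rho$ defines a bounded operator from $L^p(\sigma)$ to $L^p(\mu)$.

We have $\rho(rz,w)\ge\rho(z,w)/2$ for $0\le r\le1$. By dominated convergence, $C_\sigma g$ has radial limits $\mu$-a.e., given by the absolutely convergent integral.

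The truncated operators converge strongly as $N\to\infty$. Bounded sequences of operators of rank at most $k$ into the reflexive space $L^p(\mu)$ have weak operator cluster points of rank at most $k$. So (9) passes to the limit.

Add the estimates for the two grids and use $J=C_\sigma L$. This proves (9) for $J$. Both sequences are nonincreasing, so this is the estimate in (b). Its right side tends to zero, so $J$ is compact. ∎

## 6. Proof of Theorem B(a)

We shall compress a Cauchy operator to a matrix with large determinant. For arcs $I,I'$ and trees $\mathcal E,\mathcal F$ in one grid, put
$$\delta(I,I')=\frac{|I||I'|}{(|I|+|I'|+\operatorname{dist}(I,I'))^2},\qquad\delta(\mathcal E,\mathcal F)=\sup_{I\in\mathcal E,\,I'\in\mathcal F}\delta(I,I').$$

**Lemma 3.** (i) *For disjoint trees $\mathcal E_1,\dots,\mathcal E_n$, we have $\sum_{i\ne j}\delta(\mathcal E_i,\mathcal E_j)\lesssim n$.*

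(ii) *Let $z,w\in E$ and $z',w'\in F$, and suppose that the four values of $\rho$ below are positive. Then*
$$\min\Big\{1,\frac{\rho(z,w)\rho(z',w')}{\rho(z,w')\rho(z',w)}\Big\}\lesssim\delta(\mathcal E,\mathcal F).$$

*Proof.* (i) Summing over grid arcs by length gives
$$\sum_{I'}\delta(I,I')|I'|^{1/2}\lesssim\sum_{k\ge0}\frac{2^{-k/2}|I|}{|I|+2^{-k}}\lesssim|I|^{1/2}.$$
By Schur's test, $\delta$ is a bounded matrix on $\ell^2$. Its sum over all pairs of the $n$ tops is therefore $O(n)$.

Consider two of the trees, with $|I_{\mathcal E}|\le|I_{\mathcal F}|$. Take $I\in\mathcal E$ and $I'\in\mathcal F$ attaining at least half the supremum. Put $D=|I|+|I'|+\operatorname{dist}(I,I')$. If $D\ge|I_{\mathcal F}|$, then $\delta(I,I')\le9\delta(I_{\mathcal E},I_{\mathcal F})$. Such pairs contribute $O(n)$.

Otherwise, let $P$ be the smallest ancestor of $I'$ with $|P|\ge\max(D,|I_{\mathcal E}|)$. Then
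$$P\in\mathcal F,\qquad\operatorname{dist}(P,I_{\mathcal E})\le|P|,\qquad\delta(I,I')\le2|I_{\mathcal E}|/|P|.$$
For fixed $\mathcal E$ and $k\ge0$, there are boundedly many such $P$ of length $2^k|I_{\mathcal E}|$. Each belongs to at most one tree. These pairs contribute $O(1)$ for each $\mathcal E$.

(ii) Write $s=\rho(z,w)$, $t=\rho(z',w')$, $u=\rho(z,w')$ and $v=\rho(z',w)$. By symmetry, assume $s\le t$ and $u\le v$.

Since $y_z\le s\lesssim|I_{\mathcal E}|$, there is $I\in\mathcal E$ with $z\in S(I)$ and $|I|\asymp s$. Similarly, there is $I'\in\mathcal F$ with $w'\in S(I')$ and $|I'|\asymp\min(t,u+s)$. Hence
$$\delta(I,I')\gtrsim\frac{s\min(t,u+s)}{(u+s)^2}.$$
If $u\le s$, this is $\gtrsim1$. If $u>s$, it is $\gtrsim(s/u)\min(t/u,1)$. In that case $t\le u+s+v\le3v$, so $t/v\le\min(t/u,3)$. The assertion follows. ∎

The next lemma controls cancellation. Its proof follows the inductive approach to zero-free partition functions of Dobrushin and Barvinok (see [Bar]).

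**Lemma 4.** *Let $P_1,\dots,P_m$ be complex measures of total mass $1$ and total variation at most $2$. For each unordered pair $i\ne j$, let $u_{ij}(\xi_i,\xi_j)$ be measurable with $|u_{ij}|\le e_{ij}$. Suppose that $\sum_{j\ne i}e_{ij}\le1/100$ for every $i$. Then*
$$\Big|\int\exp\Big(\sum_{i<j}u_{ij}\Big)\,dP_1\cdots dP_m\Big|\ge2^{-m}.$$

*Proof.* For $\Lambda\subseteq\{1,\dots,m\}$, call functions $v_j(\xi_j)$, $j\in\Lambda$, *admissible* if $|v_j|\le\sum_{k\notin\Lambda}e_{jk}$. Let $Z_\Lambda(v)$ be the total mass of
$$\exp\Big(\sum_{i<j,\ i,j\in\Lambda}u_{ij}+\sum_{j\in\Lambda}v_j\Big)\prod_{j\in\Lambda}dP_j.$$
We prove two statements for all admissible $v$, by induction on $\#\Lambda$:

* $|Z_\Lambda(v)|\ge2^{-\#\Lambda}$;
* after division by $Z_\Lambda(v)$, every one-variable marginal of this measure has variation at most $3$.

The empty case is trivial. Fix any $i\in\Lambda$ and a value of $\xi_i$, and put $\Lambda'=\Lambda\setminus\{i\}$. The functions $v_j^t=v_j+tu_{ij}(\xi_i,\cdot)$, $0\le t\le1$, are admissible for $\Lambda'$. By induction,
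$$\Big|\frac d{dt}\log Z_{\Lambda'}(v^t)\Big|\le3\sum_{j\in\Lambda'}e_{ij}.$$
The unnormalized $i$th marginal is $e^{v_i}Z_{\Lambda'}(v^1)\,dP_i$. It therefore equals $Z_{\Lambda'}(v^0)e^{\psi}dP_i$ with $|\psi|\le0.03$. Now
$$\Big|\int e^\psi dP_i\Big|\ge1-2(e^{0.03}-1)>0.9,\qquad \frac{2e^{0.03}}{0.9}<3.$$
Both statements follow. Take $\Lambda=\{1,\dots,m\}$. ∎

Now let $\mathcal E_1,\dots,\mathcal E_n$ be disjoint trees with $A(\mathcal E_j)>\lambda>0$. Put $\delta_{ij}=\delta(\mathcal E_i,\mathcal E_j)$.

### Step 1. Selecting weakly interacting trees

Fix a small absolute constant $\eta\le1/4$, to be specified in Step 4. By Lemma 3(i), at least $n/2$ indices satisfy $\sum_{j\ne i}\delta_{ij}\le C$.

Divide these indices into $\lceil C/\eta\rceil$ classes so as to minimize the sum of $\delta_{ij}$ within classes. Each index has sum at most $\eta$ within its own class, since otherwise moving it to another class would lower the total. Keep the largest class and renumber. We obtain $m\gtrsim n$ trees with
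$$\sum_{j\le m,\,j\ne i}\delta_{ij}\le\eta\qquad(i\le m).\tag{10}$$

### Step 2. A Carleson measure on $\Omega$

Choose $Q_j\in\mathcal E_j$ at which the expression defining $A(\mathcal E_j)$ exceeds $\lambda$. Select marked members of $\mathcal E_j$ as follows.

* If no marked member contains $Q_j$, take the maximal marked members.
* Otherwise, take the smallest marked member $P_0\supseteq Q_j$, together with the maximal marked members strictly inside $P_0$.

For each selected arc $I$, place mass $|I|$ at a point of $R(I)\cap\Omega$. Call this measure $\tau_j$. It satisfies $\tau_j(S(P))\le2|P|$ for every grid arc $P$.

Let $Q_j\subseteq P\in\mathcal E_j$. Then $\tau_j(S(P))=\ell_{\mathcal E_j}(P)$, except possibly in the second case when $P\supseteq P_0$. For those $P$,
$$\sum_{P\supseteq P_0}\frac{\ell_{\mathcal E_j}(P)}{|P|^q}\lesssim|P_0|^{1-q}\le\frac{\tau_j(S(P_0))}{|P_0|^q}.$$

Take $c_j\in R(Q_j)$. Then $\rho(z,c_j)\lesssim|P|$ whenever $z\in S(P)$ and $P\supseteq Q_j$. Summing geometric series gives
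$$(1-|c_j|^2)\Big(\int_{E_j}\frac{d\mu(z)}{\rho(z,c_j)^p}\Big)^{1/p}\Big(\int\frac{d\tau_j(w)}{\rho(w,c_j)^q}\Big)^{1/q}\gtrsim\lambda.\tag{11}$$
Keep only finitely many atoms of $\tau_j$, so that (11) still holds with a smaller constant.

We check that $\tau=\sum_{j\le m}\tau_j$ has Carleson constant $\lesssim1$. Write $I_j$ for the top of $\mathcal E_j$. If $\tau_j(S(P))>0$ for a grid arc $P$, then either $P\in\mathcal E_j$ or $I_j\subseteq P$. The first alternative holds for at most one $j$.

If $I_j\subsetneq I_i$, then $|I_j|\le4\delta_{ij}|I_i|$. Applying (10) to the maximal tops inside $P$ gives $\sum_{I_j\subseteq P}|I_j|\le2|P|$. Hence $\tau(S(P))\le6|P|$ for all grid arcs, which suffices.

### Step 3. Test functions

Consider the two measures $\rho(\cdot,c_j)^{-p}\mu|_{E_j}$ and $\rho(\cdot,c_j)^{-q}\tau_j$. There are sets $Z_j,W_j\subseteq E_j$, carrying at least a quarter of the respective masses, such that $\operatorname{Im}H_{c_j}$ does not change sign on $Z_j\times W_j$.

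To see this, write each of $\varphi_{c_j}(z)$ and $\varphi_{c_j}(w)$ as $\pm re^{i\beta}$, with $r\ge0$ and $0\le\beta<\pi$. Fix both signs, losing at most half of each mass. Split at a median of $\beta(w)$. Keep the closed side carrying more of the $z$-mass, and the opposite closed side for $w$. Then $\sin(\beta(z)-\beta(w))$ does not change sign, as required.

Choose unit vectors $h_j\in L^q(\mu)$ and $g_j\in L^p(\tau)$, supported in $Z_j$ and $W_j$. Choose them so that $h_j(z)/(1-\bar c_jz)$ and $g_j(w)/(1-c_j\bar w)$ are nonnegative and Hölder's inequality is an equality on these sets. Put
$$d\pi_j(z,w)=K(z,w)h_j(z)g_j(w)\,d\mu(z)\,d\tau(w).$$
By (2), the density of $\pi_j$ takes values in one closed quadrant. Together with (11), this gives
$$\Big|\int d\pi_j\Big|\gtrsim\lambda,\qquad\|\pi_j\|\le\sqrt2\,\Big|\int d\pi_j\Big|.\tag{12}$$

### Step 4. The determinant

Let $G$ be the $m\times m$ matrix with entries $G_{ij}=\int h_i\,C_\tau g_j\,d\mu$. Multilinearity and Cauchy's determinant formula give
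$$\det G=\int\prod_{i<j}X_{ij}\ d\pi_1(z_1,w_1)\cdots d\pi_m(z_m,w_m),$$
where
$$X_{ij}=\frac{(z_i-z_j)(\bar w_i-\bar w_j)}{(1-z_i\bar w_j)(1-z_j\bar w_i)}=1-\frac{(1-z_i\bar w_i)(1-z_j\bar w_j)}{(1-z_i\bar w_j)(1-z_j\bar w_i)}.$$
Lemma 3(ii) gives $\min(1,|X_{ij}-1|)\le C_2\delta_{ij}$, with an absolute constant $C_2$. Choose $\eta\le1/(200C_2)$. Then $X_{ij}=e^{u_{ij}}$ with $|u_{ij}|\le2C_2\delta_{ij}$. By (10) and (12), Lemma 4 applies to the normalized measures $\pi_j$. It yields
$$|\det G|\ge(c\lambda)^m.$$

### Step 5. Approximation numbers

Regard $G$ as an operator on $\ell^p_m$. We use König's form of Weyl's inequality [K, Theorem 2.a.6]. For each $s>0$, the eigenvalues $\lambda_k(G)$ of a compact operator on any complex Banach space satisfy
$$\sum_k|\lambda_k(G)|^s\le C_s\sum_ka_k(G)^s.$$
The arithmetic–geometric mean inequality now gives $m\lambda^s\lesssim\sum_ka_k(G)^s$.

The sets $E_j$ are disjoint, so $G=VC_\tau U$ with contractions $U:\ell^p_m\to L^p(\tau)$ and $V:L^p(\mu)\to\ell^p_m$. By (3), $G=\sum_{l\ge0}G_l$, where each $G_l$ acts on $\ell^p_m$ and
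$$a_k(G_l)\lesssim\varepsilon^la_k(J).$$

The expression $(\sum_ka_k(\cdot)^s)^{1/s}$ is a quasi-norm whose constant depends only on $s$. By the Aoki–Rolewicz theorem it is equivalent to a $t$-norm, with $t>0$ and the equivalence constants depending only on $s$. Summing the geometric series gives
$$n\lambda^s\lesssim m\lambda^s\lesssim\sum_{k\le m}a_k(J)^s\le\sum_{k\le n}a_k(J)^s.$$
Letting $\lambda\uparrow\alpha_n$ proves (a). ∎

## 7. Proof of Theorem B(c)

Part (a) with $s=r/2$ and Hardy's inequality give
$$\sum_n\alpha_n^r\lesssim\sum_n\Big(\frac1n\sum_{k\le n}a_k(J)^{r/2}\Big)^2\le4\sum_na_n(J)^r.$$

Conversely, let $(\alpha_n)\in\ell^r$. Then $\alpha_n=O(n^{-1/r})$, so (b) applies. Take $\gamma>1/r$. By (9) for $J$, the sequence $2^{j/r}a_{2^j}(J)$ is dominated by the convolution of $2^{l/r}\alpha_{2^l}$ with a sequence decaying exponentially in both directions. Such a convolution is bounded on $\ell^r$ for every $r>0$. Dyadic condensation gives $\sum a_n(J)^r\lesssim\sum\alpha_n^r$.

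For the assertion about power decay, use (a) with $s<1/\beta$ and (b) with $\gamma>\beta$. ∎

## References

[A] A. B. Aleksandrov, *On embedding theorems for coinvariant subspaces of the shift operator. II*, Zap. Nauchn. Sem. POMI 262 (1999), 5–48.

[ALMP] A. Aleman, Yu. Lyubarskii, E. Malinnikova, K.-M. Perfekt, *Trace ideal criteria for embeddings and composition operators on model spaces*, J. Funct. Anal. 270 (2016); arXiv:1307.2652.

[B] A. D. Baranov, *Compact embeddings of model subspaces of the Hardy space*, arXiv:0712.0684. Published version: Izv. Math. 73 (2009), 1077–1100. Theorem numbers refer to the preprint.

[Bar] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.

[C] W. S. Cohn, *Carleson measures for functions orthogonal to invariant subspaces*, Pacific J. Math. 103 (1982), 347–364.

[EHL] W. D. Evans, D. J. Harris, J. Lang, *The approximation numbers of Hardy-type operators on trees*, Proc. London Math. Soc. 83 (2001), 390–418.

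[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[K] H. König, *Eigenvalue Distribution of Compact Operators*, Birkhäuser, 1986.

[L] A. K. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016), 341–349.

[LSSUW] M. T. Lacey, E. T. Sawyer, C.-Y. Shen, I. Uriarte-Tuero, B. D. Wick, *Two weight inequalities for the Cauchy transform from $\mathbb R$ to $\mathbb C_+$*, arXiv:1310.4820.

[LSU] M. T. Lacey, E. T. Sawyer, I. Uriarte-Tuero, *Two weight inequalities for discrete positive operators*, arXiv:0911.3437. See also S. Treil, *A remark on two weight estimates for positive dyadic operators*, Abel Symposia 9, Springer, 2015.

[RS] R. Rahm, S. Spencer, *Entropy bumps and another sufficient condition for the two-weight boundedness of sparse operators*, arXiv:1609.08214.

[VT] A. L. Volberg, S. R. Treil, *Imbedding theorems for invariant subspaces of backward shift operator*, Zap. Nauchn. Sem. LOMI 149 (1986), 38–51.
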